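\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\title{The tangent bundle of prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general prime Fano threefold, of any genus, does not have a pseudoeffective tangent bundle. This decides the pseudoeffectivity for the general member of each of the seventeen families of Fano threefolds with Picard number one. The proof transfers twisted symmetric tensors from the threefold to a double cover of its surface of conics. This cover has ample canonical bundle, except in genus twelve, where it is a K3 surface of degree two.
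\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The tangent bundle of a Fano manifold $X$ has ample determinant, but its symmetric powers need not have any sections. Let $\pi\colon\PP(T_X)\to X$ be the projectivisation and $\zeta$ the tautological class. One says that $T_X$ is pseudoeffective (resp.\ big) if $\zeta$ is. A non-zero vector field makes $T_X$ pseudoeffective, but there are other examples: a smooth intersection of two quadrics has a finite automorphism group and many symmetric tensors \cite{BEHLV24}. It is natural to ask whether there are further examples of this kind in dimension three.

\begin{question}\label{question}
Which Fano threefolds with Picard number one have a pseudoeffective tangent bundle?
\end{question}

There are seventeen families to consider \cite{IP99}: the projective space, the quadric, the del Pezzo threefolds of degree $1,\dots,5$, and the \emph{prime} Fano threefolds. For the latter, the Picard group is generated by $-K_X$, and $(-K_X)^3=2g-2$ with genus $g\in\{2,\dots,10,12\}$. The following is due to H\"oring, Liu and Shao and to H\"oring and Liu.

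\begin{theorem}[\cite{HLS22,HL23}]\label{theorem-known}
A general del Pezzo threefold of degree $d\le 5$ has a pseudoeffective tangent bundle if and only if $d\geq4$. The tangent bundle of a smooth quartic threefold is not pseudoeffective. The tangent bundle of a prime Fano threefold is never big.
\end{theorem}

To our knowledge, the pseudoeffectivity has remained open for prime Fano threefolds of genus $g\geq4$, even for the general member. The main tool in \cite{HLS22,HL23} is the total dual variety of minimal rational tangents, which goes back to Hwang and Ramanan \cite{HR04}. In our case it is a divisor $D\subset\PP(T_X)$ swept out by liftings of conics. These curves have degree zero with respect to $\zeta$, so they can obstruct bigness but not pseudoeffectivity. We will obtain the missing negativity from the base of the family and from the singular conics.

\subsection{Main results}

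\begin{theorem}\label{theorem-main}
Let $X$ be a general prime Fano threefold of genus $g\in\{2,\dots,10,12\}$. Then $T_X$ is not pseudoeffective. In particular, $H^0(X,\Sym^mT_X)=0$ for all $m>0$.
\end{theorem}

Together with Theorem~\ref{theorem-known}, this answers Question~\ref{question} for the general member of every family.

\begin{corollary}
Let $X$ be a Fano threefold with Picard number one that is general in its family. Then $T_X$ is pseudoeffective if and only if $X$ is $\PP^3$, a quadric, an intersection of two quadrics or the quintic del Pezzo threefold.
\end{corollary}

The generality assumption is a transversality condition on lines and conics.

\begin{theorem}\label{theorem-explicit}
Let $X$ be a prime Fano threefold of genus $g\geq4$ such that
\begin{enumerate}
\item[(a)] every line on $X$ has normal bundle $\sO\oplus\sO(-1)$;
\item[(b)] the Hilbert scheme of conics on $X$ is smooth of pure dimension two;
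\item[(c)] the discriminant scheme, which parametrises the singular conics, is smooth of pure dimension one.
\end{enumerate}
Then $T_X$ is not pseudoeffective.
\end{theorem}

The surface of conics $F$ alone does not explain this statement. For $g=9,10,12$ it is a ruled surface, an abelian surface and a plane, respectively \cite{KPS18}, so its own tangent bundle is pseudoeffective. The relevant surface is a double cover of $F$.

\begin{theorem}\label{theorem-S}
In the situation of Theorem~\ref{theorem-explicit}, let $F$ be a connected component of the Hilbert scheme of conics, and let $\Delta\subset F$ be the discriminant. Then $\Delta$ is the branch divisor of a double cover $S\to F$. The canonical bundle of $S$ is ample, unless $g=12$ and $S$ is a K3 surface of degree two.
\end{theorem}

We will show in Proposition~\ref{proposition-transfer} that a twisted symmetric tensor on $X$ which does not vanish on $D$ induces one on $S$. The correspondence between the two cotangent bundles has poles, and the main technical point is that they contribute only a controlled error. Thus the pseudoeffectivity of $\zeta$ could only be caused by the divisor $D$ itself. We exclude this in Proposition~\ref{proposition-class} by using the lines on $X$. Neither step uses an explicit description of $F$.

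\subsection{Future directions: Special threefolds}

We do not classify the special prime Fano threefolds with pseudoeffective tangent bundle. Some assumption is necessary in Theorem~\ref{theorem-explicit}, since the Mukai--Umemura threefold and certain other threefolds of genus twelve have non-zero vector fields \cite{KPS18}. We do not know whether these are the only exceptions.

\section{Notation and general set-up}

We work over $\C$, and Fano threefolds are smooth. Projective bundles parametrise rank one quotients, so a point of $\PP(T_X)$ is a non-zero covector up to scale. We write $\sim$ for linear equivalence and $\equiv$ for numerical equivalence. We refer to \cite{IP99} for the classification of Fano threefolds and the existence of lines and conics, and to \cite[Section~II.3]{Kol96} for free rational curves.

\begin{setup}\label{setup}
Let $X$ be as in Theorem~\ref{theorem-explicit}, embedded by the very ample divisor $H=-K_X$. The group $H^4(X,\Z)$ is generated by the class $[\ell]$ of a line, and
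\[
H^2=(2g-2)[\ell],\qquad c_2(X)=24[\ell].
\]
Every surface in $X$ has degree a multiple of $2g-2\geq6$.

Let $F$ be a connected component of the Hilbert scheme of conics, with discriminant $\Delta\subset F$ and universal family
\[
\xymatrix{& U\ar[ld]_q\ar[rd]^e&\\ F&&X.}
\]
We set $\omega:=K_{U/F}$, and we still write $H$ for the pull-backs of $H$.
\end{setup}

A plane double structure on a line $\ell$ would give a surjection $N_\ell^*\to\sO(-1)$, which is excluded by (a). Thus every singular conic is a pair of distinct lines. By (b) and (c), there are local coordinates near a node in which $q$ is given by
\begin{equation}\label{node}
(u,v,s)\longmapsto(t,s)=(uv,s).
\end{equation}
In particular, $U$ is smooth. We denote by $Z\subset U$ the curve of nodes.

\section{Geometry of the family of conics}

In this section we work in Set-up~\ref{setup}.

\subsection{Lines and conics}

\begin{lemma}\label{lemma-lines}
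Only finitely many lines pass through a point of $X$. A line that is general in a component of the Hilbert scheme of lines meets at least three other lines.
\end{lemma}

\begin{proof}
By (a) the Hilbert scheme of lines $\Sigma$ is a smooth curve, and a non-zero section of $N_\ell$ has no zeros. Thus the universal line $\mathcal L\to X$ is an immersion, hence finite. Let $rH$ be the class of the push-forward of $[\mathcal L]$. By (a) the lines deform with $X$, so $r$ takes the same value as on a general threefold. By \cite[Theorem~4.2.7]{IP99} this value is $30,16,10,7,5,4,3,2$ for $g=4,\dots,10,12$. We only need that $r\geq2$.

The ordered pairs $(\ell,\ell')$ of distinct lines meeting in a point $x$ form an \'etale double cover $\tilde\Delta$ of the full discriminant. Its tangent space is the kernel of
\[
H^0(N_\ell)\oplus H^0(N_{\ell'})\longrightarrow T_xX/(T_x\ell+T_x\ell').
\]
The curve $\tilde\Delta$ is smooth, so the first projection $\tilde\Delta\to\Sigma$ is unramified over a general $\ell$. For such a line the map above is non-zero on $H^0(N_{\ell'})$. This means that $\ell$ is transversal to the branch of $\mathcal L$ containing $\ell'$.

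Hence the preimage of $\ell$ in $\mathcal L$ consists of the fibre $\ell$ and one reduced point for each $\ell'$. The normal bundle of $\mathcal L\to X$ has degree $-1$ on a fibre, so the fibre contributes $-1$ to the intersection number $rH\cdot\ell=r$. Thus there are $r+1\geq3$ lines $\ell'$.
\end{proof}

\begin{lemma}\label{lemma-two-conics}
No irreducible surface $M\subset X$ contains two distinct smooth conics through its very general point.
\end{lemma}

\begin{proof}
We argue by contradiction. On a resolution of $M$, the strict transforms $f_1,f_2$ of the two conics are nef, and $f_1\cdot f_2\geq1$. The Hodge index theorem gives
\[
(H^2\cdot M)\,(f_1+f_2)^2\le16.
\]
Since $H^2\cdot M$ is a positive multiple of $2g-2\geq 6$, we obtain $f_i^2=0$, $f_1\cdot f_2=1$, $M\in|H|$ and $g\in\{4,5\}$. Thus $f_1$ is a fibre of a fibration over $f_2\simeq\PP^1$.

For $g\in\{4,5\}$ the threefold $X$ is a complete intersection, so its hyperplane section $M$ has isolated singularities \cite[Remark~7.5]{FL81}. A general hyperplane section of $M$ is therefore a smooth canonically embedded curve. The fibration has degree two on this curve, which is impossible.
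\end{proof}

A general conic in $F$ is smooth, so Lemma~\ref{lemma-two-conics} shows that $e$ is surjective. Let $d$ be its degree. A general conic has trivial normal bundle, avoids any given subset of codimension two and is transversal to any given reduced divisor.

Over a small ball around a general point of $X$, the sheets of $e$ define foliations $\mathcal F_1,\dots,\mathcal F_d$ by pieces of conics. They have distinct leaves, so their tangent directions are generically distinct. The same holds for conics from different components of the Hilbert scheme.

The next property is pairwise non-integrability, in the terminology of Hwang \cite{Hwa17}.

\begin{corollary}\label{corollary-web}
For $i\neq j$ the distribution $\mathcal F_i+\mathcal F_j$ is not integrable.
\end{corollary}

\begin{proof}
An integral surface is locally swept out by the leaves of $\mathcal F_j$ meeting one leaf of $\mathcal F_i$. Its Zariski closure is therefore a surface, and it contains the conics from both foliations. This contradicts Lemma~\ref{lemma-two-conics}.
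\end{proof}

\subsection{The surface $S$}

The divisor $\omega+H$ has degree zero on every component of every conic. Thus there is a divisor $\lambda$ on $F$ such that
\begin{equation}\label{lambda}
\omega+H\sim q^*\lambda,\qquad K_U-e^*K_X\sim q^*(K_F+\lambda).
\end{equation}
Since $q_*\sO_U=\sO_F$, the ramification divisor of $e$ is the pull-back of an effective divisor $J$ on $F$.

Set $A:=q_*e^*[\ell]\in H^2(F,\Z)$. The class $(2g-2)A=q_*(H^2)$ is the pull-back of the Chow polarisation by the Hilbert--Chow morphism, which is finite on $F$. Hence $A$ is the class of an ample line bundle.

\begin{lemma}\label{lemma-canonical}
We have $\Delta=4\lambda-(2g-2)A$ in $H^2(F,\Z)$, and
\begin{equation}\label{canonical}
4K_F+7\Delta\equiv6(17-g)A.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathcal E:=q_*\sO_U(H)$. By adjunction the divisor $U\subset\PP(\mathcal E)$ has class $2H+\lambda-c_1(\mathcal E)$. Therefore
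\[
\Delta=3\lambda-c_1(\mathcal E),\qquad q_*(H^2)=\lambda+c_1(\mathcal E).
\]
This gives the first formula, and also $q_*(\omega^2)=q_*(H^2)-4\lambda=-\Delta$.

Let $N$ be the normal bundle of $U\subset F\times X$. For every conic we have $\chi(N_C)=2$, so (b) implies that $q_*N\simeq T_F$ and $R^1q_*N=0$. In K-theory we have $N=e^*T_X-T_q$, where $T_q:=T_U-q^*T_F$. By \eqref{node} we have $c_1(T_q)=-\omega$ and $c_2(T_q)=Z$. The Grothendieck--Riemann--Roch theorem yields
\begin{align*}
-K_F&\equiv q_*\Big(e^*\mathrm{ch}_2(T_X)-\frac{\omega^2}{2}+Z-\frac{\omega\cdot q^*\lambda}{2}+\frac{\omega^2+Z}{6}\Big)\\
&\equiv(g-25)A+\tfrac32\Delta+\lambda.
\end{align*}
Eliminating $\lambda$ with the first formula, we obtain \eqref{canonical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-S}]
By Lemma~\ref{lemma-canonical} the class of $\Delta$ is even. Since $\mathrm{Pic}^0(F)$ is divisible, the line bundle $\sO_F(\Delta)$ has a square root. It defines a double cover $S\to F$, which is smooth by (c). The class $K_S$ is the pull-back of
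\[
K_F+\tfrac12\Delta\equiv\tfrac57\Big(K_F+\tfrac{3(17-g)}{5}A\Big).
\]
The coefficient of $A$ is greater than three for $g\le10$ and equal to three for $g=12$. By the cone theorem and the classification of extremal rays on surfaces, this class is ample unless $g=12$ and $(F,A)\simeq(\PP^2,\sO(1))$. In that case $\Delta$ is a sextic by \eqref{canonical}.
\end{proof}

If $S$ is disconnected, we replace it with a connected component.

\begin{corollary}\label{corollary-S}
The tangent bundle $T_S$ is not pseudoeffective.
\end{corollary}

\begin{proof}
For a projective K3 surface this is a theorem of Nakayama \cite{Nak04}; see also \cite{BDPP13}. If $K_S$ is ample, then $S$ carries a K\"ahler--Einstein metric. The bundle $\Sym^mT_S\otimes\sO_S(kK_S)$ is then semistable with respect to $K_S$. For $2k<m$ it has negative slope, hence no sections.
\end{proof}

\subsection{The divisor $D$}

The tangent directions of the conics define a morphism
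\[
\theta\colon\sO_U(-\omega)\longrightarrow T_U\longrightarrow e^*T_X,
\]
which vanishes exactly along the curve $Z$. We view $\theta$ as a section of $\zeta+\omega$ on $\PP(e^*T_X)$. Its zero divisor is prime, and we denote the image by $D\subset\PP(T_X)$. Thus $D$ is the closure of the set of covectors that annihilate the tangent line of a smooth conic in $F$.

The fibre of $D$ over a general point of $X$ consists of $d$ distinct lines. Pushing forward, we obtain
\begin{equation}\label{classD}
D\sim d\zeta+bH,\qquad\text{where } e_*\omega\sim bH.
\end{equation}
Different components $F$ give different divisors $D$, since their conics through a general point have different tangent directions.

\begin{proposition}\label{proposition-class}
If the Hilbert scheme of conics is connected, then $b>0$.
\end{proposition}

\begin{proof}
Let $C\subset X$ be a general conic. The morphism $e$ is finite over a neighbourhood of $C$ and \'etale over its generic point. Thus
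\[
e^*C=C+\sum_j\Gamma_j,
\]
where the first term is a fibre of $q$ and each $\Gamma_j$ dominates $C$. Fix a trivialisation $N_C\simeq\sO_C^{\oplus2}$. On the normalisation $\tilde\Gamma_j$ of $\Gamma_j$, the morphism $\theta$ induces a non-zero map
\[
\sO_{\tilde\Gamma_j}(-\omega)\longrightarrow e^*N_C\simeq\sO_{\tilde\Gamma_j}^{\oplus2}.
\]
It defines a morphism $\gamma_j\colon\tilde\Gamma_j\to\PP^1$ with $\deg\gamma_j\le\omega\cdot\Gamma_j$. By the projection formula,
\begin{equation}\label{boundb}
2b=\omega\cdot e^*C\geq-2+\sum_j\deg\gamma_j.
\end{equation}

We claim that no $\gamma_j$ is constant.

\emph{Proof of the claim.} Near a general point of $C$, let $\mathcal F_1$ be the foliation having $C$ as a leaf. Choose coordinates $(z,s_1,s_2)$ such that $s_1,s_2$ come from $F$ via the corresponding sheet of $e$. Then $\mathcal F_1$ is generated by $\partial_z$, and $\partial_{s_1},\partial_{s_2}$ is a constant frame of $N_C$. After a linear change of $s_1,s_2$, any other $\mathcal F_i$ is generated by a vector field
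\[
\beta\,\partial_z+\partial_{s_1}+\gamma\,\partial_{s_2}.
\]
The functions $\gamma|_C$ are the local expressions of the maps $\gamma_j$. If $\partial_z\gamma$ vanishes identically, then $\mathcal F_1+\mathcal F_i$ is integrable. This contradicts Corollary~\ref{corollary-web} and proves the claim.

The surface swept out by the lines is an ample divisor, so $C$ meets it in a point $x$. Since $C$ is general, the point $x$ is not in $e(Z)$, it lies on a line $\ell$ as in Lemma~\ref{lemma-lines}, and $T_x\ell\neq T_xC$. Let $\ell_1,\ell_2,\ell_3$ be three other lines meeting $\ell$. By the connectedness assumption, the conics $\ell\cup\ell_i$ belong to $F$.

The three points $([\ell\cup\ell_i],x)\in U$ lie on $\bigcup_j\Gamma_j$, and at each of them the image of $\theta$ is $T_x\ell$. Thus the map $\coprod_j\tilde\Gamma_j\to\PP^1$ has a fibre with at least three points. By the claim we obtain $\sum_j\deg\gamma_j\geq3$, and \eqref{boundb} gives $b>0$.
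\end{proof}

\section{Positivity results}

\subsection{From the threefold to the surface $S$}

We keep Set-up~\ref{setup}. Let $V:=\PP(T_S)$, with tautological class $\zeta_S$, and consider
\[
p\colon Y:=V\times_FU\longrightarrow V.
\]
This is a flat family of conics. By \eqref{node} the singularities of $Y$ have the form $uv=\tau^2$, so $Y$ is normal.

Let $B_0\subset V$ be the reduced preimage of $\Delta\cup J$. Away from $B_0$, the tautological covector $\alpha\in H^0(V,\Omega_S\otimes\sO_V(\zeta_S))$ can be viewed as a covector on $F$, and $e$ is \'etale along the corresponding conic. Hence there is a unique rational section $\xi$ of $e^*\Omega_X\otimes\sO_Y(p^*\zeta_S)$ that is mapped to $q^*\alpha$ by the inclusion
\[
e^*\Omega_X\hookrightarrow\Omega_U.
\]
It is regular away from $p^{-1}(B_0)$ and defines a dominant rational map $Y\dashrightarrow D$.

The section $\xi$ may have poles along all of $p^{-1}(B_0)$. The next lemma shows that it is nevertheless regular along suitable exceptional divisors.

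\begin{lemma}\label{lemma-valuation}
Let $B$ be an irreducible component of $B_0$. Then there is a prime divisor $E$ on a smooth birational model of $Y$ such that $E$ dominates $B$ and $\xi$ is regular at the generic point of $E$.
\end{lemma}

\begin{proof}
The divisor $B$ is a $\PP^1$-bundle over a curve in $S$. We work near a general point of $B$, and we let $\tau$ be a local equation of $B$. Let $\rho$ be a local Jacobian determinant of $e$. Since the ramification divisor is $q^*J$, the function $\rho$ is a unit times $\tau^n$ for some $n\geq0$.

\emph{Case 1: $B$ does not lie over $\Delta$.} The corresponding conic $C$ is smooth, and $e$ is ramified along it. Since $h^0(N_C)=2$, we have $N_C\simeq\sO(1)\oplus\sO(-1)$. Let $s_1,s_2$ be coordinates on $F$. The images of $\partial_{s_1},\partial_{s_2}$ in $N_C$ form a basis of $H^0(\sO(1))$. Thus we can choose a frame $\nu_1,\nu_2$ of $N$ near a general point of $C$ such that
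\[
\partial_{s_1}\longmapsto\nu_1,\qquad\partial_{s_2}\longmapsto z\nu_1+\rho\nu_2,
\]
where $z$ restricts to a coordinate on $C$. Dually, $e^*\Omega_X$ contains $ds_1+z\,ds_2$ and $\rho\,ds_2$. Write $\alpha=ds_1+y\,ds_2$, where $y$ is a fibre coordinate on $V$. Then
\begin{equation}\label{local1}
q^*\alpha=(ds_1+z\,ds_2)+\frac{\varphi}{\rho}\,(\rho\,ds_2),\qquad\varphi:=y-z.
\end{equation}
The smooth subvariety $\{\tau=\varphi=0\}$ dominates $B$. Let $E$ be the exceptional divisor of its weighted blow-up, with weight $1$ for $\tau$ and weight $n$ for $\varphi$. The function $\varphi/\rho$ is regular at the generic point of $E$, so $\xi$ is regular there by \eqref{local1}.

\emph{Case 2: $B$ lies over $\Delta$.} We use the coordinates \eqref{node}, with $t=\tau^2$. The differential of $e$ is injective on the Zariski tangent plane of the conic at the node. Hence $e^*\Omega_X$ has a frame of the form
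\[
du+a\,ds,\qquad dv+a'\,ds,\qquad\rho\,ds,
\]
with $a,a'$ holomorphic. By Lemma~\ref{lemma-lines} the morphism $e$ contracts no component of $Z$. Thus $a,a',\rho$ do not all vanish at the node.

Blow up $\{u=v=\tau=0\}\subset Y$, and consider the chart $u=\tau z$, $v=\tau/z$ with $z\in\C^*$. Write $\alpha=d\tau+y\,ds$. Since $2\tau\,d\tau=v\,du+u\,dv$, we obtain
\begin{equation}\label{local2}
q^*\alpha=\frac{1}{2z}(du+a\,ds)+\frac z2(dv+a'\,ds)+\frac{\varphi}{\rho}\,(\rho\,ds),
\end{equation}
where
\[
\varphi:=y-\frac{a}{2z}-\frac{a'z}{2}.
\]
If $n=0$, we take for $E$ the exceptional divisor $\{\tau=0\}$. If $n>0$, then $a$ or $a'$ is non-zero at the node. Along $\{\tau=0\}$ these functions depend only on $s$, so $\varphi$ is non-constant in $z$ there. Hence the smooth subvariety $\{\tau=\varphi=0\}$ dominates $B$. We conclude from \eqref{local2} with the same weighted blow-up as in Case~1.
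\end{proof}

\begin{proposition}\label{proposition-transfer}
There is an $\varepsilon>0$ with the following property: if $m>0$ and $k\le\varepsilon m$, then every divisor in $|m\zeta+kH|$ contains $D$.
\end{proposition}

\begin{proof}
After adding pull-backs of hyperplane sections, we can assume that $k\geq0$. Let $\sigma\in H^0(X,\Sym^mT_X\otimes\sO_X(kH))$ be a section that does not vanish on $D$. Then $\sigma(\xi)$ is a non-zero rational section of $m\,p^*\zeta_S+kH$ on $Y$, and it is regular away from $p^{-1}(B_0)$.

We claim that its poles have order at most $ck$, where $c\in\mathbb N$ does not depend on $m$, $k$ or $\sigma$.

\emph{Proof of the claim.} Since $p$ is flat, every component of $p^{-1}(B_0)$ dominates a component $B$ of $B_0$. Fix a resolution $Y'\to Y$ on which the divisor $E$ of Lemma~\ref{lemma-valuation} appears, and localise $Y'\to V$ at the generic point of $B$. We obtain a regular model of a conic over a discrete valuation ring. Let $\sum_i n_iE_i$ be its closed fibre, which is connected, with $E_0=E$. Write
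\[
\operatorname{div}\sigma(\xi)=G-\sum_ia_iE_i,
\]
where $G$ is effective and horizontal. Then $G\cdot E_j\geq0$ for all $j$, and $\sum_jn_j\,G\cdot E_j=2k$. Since $p^*\zeta_S\cdot E_j=0$, we get
\[
\Big(\sum_ia_iE_i\Big)\cdot E_j=G\cdot E_j-kH\cdot E_j=O(k).
\]
Here and below, the implied constants depend only on $Y'$. By Zariski's lemma the kernel of the intersection form on the $E_i$ is spanned by the closed fibre. Thus $a_i=\mu n_i+O(k)$ for some real number $\mu$. Lemma~\ref{lemma-valuation} gives $a_0\le0$, so $\mu$ is bounded above by a constant times $k$. The same then holds for every $a_i$, which proves the claim.

By the claim, the class
\[
p^*\zeta_S+\frac km\,(H+c\,p^*B_0)
\]
is effective. If the proposition fails, we can let $k/m$ tend to zero and find that $p^*\zeta_S$ is pseudoeffective. Intersecting with an ample divisor on $Y$ and pushing forward, we see that $\zeta_S$ is pseudoeffective. This contradicts Corollary~\ref{corollary-S}.
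\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-explicit}]
Assume that $\zeta$ is pseudoeffective. Since $\zeta+tH$ is ample for $t\gg0$, the class $\zeta+\varepsilon H$ is big for every $\varepsilon>0$. Thus for every $\varepsilon>0$ there is a prime divisor $D_\varepsilon\sim m\zeta+kH$ with $m>0$ and $k\le\varepsilon m$.

We apply Proposition~\ref{proposition-transfer} to each component $F$ of the Hilbert scheme of conics. For $\varepsilon$ small, $D_\varepsilon$ coincides with the divisor $D$ of every component. Hence there is only one component. Letting $\varepsilon$ tend to zero, we also see that $b\le0$ in \eqref{classD}. This contradicts Proposition~\ref{proposition-class}.
\end{proof}

\subsection{The general threefold}

It remains to verify the assumptions of Theorem~\ref{theorem-explicit} and to treat the genera two and three.

\begin{lemma}\label{lemma-general}
A general prime Fano threefold of genus $g\geq4$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
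\end{lemma}

\begin{proof}
By the classification of Iskovskikh and Mukai \cite{IP99,Muk89}, the threefold is the zero locus of a general section of a vector bundle $\mathcal W$ on a rational homogeneous space $G$. For $g\le10$ the bundle $\mathcal W$ is a direct sum of positive powers of the very ample generator $\sO_G(1)$. For $g=12$ we have $G=\Gr(3,7)$ and $\mathcal W=(\Lambda^2\mathcal U^*)^{\oplus3}$, where $\mathcal U$ is the tautological subbundle.

Since $T_G$ is globally generated, the Hilbert schemes of lines and of reduced conics on $G$ are smooth, and the singular conics form a smooth divisor; see \cite{FP97}. The spaces $H^0(C,\mathcal W|_C)$ form a vector bundle on each of these three schemes. The curves contained in $X$ are the zero scheme of the induced section. By Bertini's theorem this zero scheme is smooth of the expected dimension on the open set where
\begin{equation}\label{restriction}
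H^0(G,\mathcal W)\longrightarrow H^0(C,\mathcal W|_C)
\end{equation}
is surjective. For lines this smoothness is equivalent to (a), and (a) excludes double lines. Thus it suffices to show that \eqref{restriction} is surjective for every line and every reduced conic $C\subset X$.

For $g\le10$ this holds because lines and plane conics are projectively normal. Let $g=12$. We first show that $(\C^7)^*\to H^0(C,\mathcal U^*|_C)$ is surjective. This is clear for a line. For a conic the target has dimension five, so otherwise $C$ lies in a linear space $\Gr(3,4)\subset G$. Since $X$ is cut out in $G$ by linear equations in the Pl\"ucker coordinates, it would contain the plane spanned by $C$, which is impossible.

Now $\mathcal U^*|_C$ is a direct sum of globally generated line bundles, also when $C$ is a pair of lines. Hence $\Lambda^2H^0(C,\mathcal U^*|_C)\to H^0(C,\Lambda^2\mathcal U^*|_C)$ is surjective, and so is \eqref{restriction}.
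\end{proof}

In the next lemma, the case of the quartic is contained in Theorem~\ref{theorem-known}.

\begin{lemma}\label{lemma-low-genus}
Let $X\subset\PP:=\PP(1,1,1,1,a)$ be a smooth quartic threefold $(a=1)$ or a smooth sextic double solid $(a=3)$. Then $T_X$ is not pseudoeffective.
\end{lemma}

\begin{proof}
The threefold lies in the smooth locus of $\PP$, and $H=-K_X$ is the restriction of $\sO(1)$. Let $W$ be the space of derivations
\[
\sum_{i=0}^3c_i\,\partial_{x_i}+Q(x_0,\dots,x_3)\,\partial_w,\qquad c_i\in\C,\quad\deg Q=a-1.
\]
They generate $T_{\PP}(-1)|_X$, hence also its quotient $N_{X/\PP}(-1)\simeq\sO_X(a+2)$. Thus two general elements $\delta_1,\delta_2\in W$ are both tangent to $X$ along a smooth connected curve $\Gamma$, and they define a morphism
\[
\sO_\Gamma(H)^{\oplus2}\longrightarrow T_X|_\Gamma.
\]
The triples $(\delta_1,\delta_2,x)$ such that both $\delta_i$ are tangent to $X$ at $x$ form a vector bundle over $X$. Every plane in $T_xX$ is spanned by such a pair. Hence for a general pair the morphism above is generically injective, and the liftings of the curves $\Gamma$ defined by the cokernel modulo torsion cover a dense subset of $\PP(T_X)$. The degree of $\zeta$ on such a lifting is at most $H\cdot\Gamma-2H\cdot\Gamma<0$.
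\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
A general prime Fano threefold of genus two is a sextic double solid, and one of genus three is a quartic. These cases are covered by Lemma~\ref{lemma-low-genus}. For $g\geq4$ we combine Lemma~\ref{lemma-general} and Theorem~\ref{theorem-explicit}.
\end{proof}

\end{document}
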